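\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\V}{\mathsf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Flip}{Flip}

\title{On the Orbit Structure of $P$-Strict Promotion on $\V\times[\ell]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be the three-element poset with one minimal and two maximal elements. Adenbaum proved that $P$-strict promotion on labelings of $\V\times[\ell]$ with labels in $[q]$ has order $2q$. We determine its entire orbit structure, for all $\ell\ge1$ and $q\ge3$, by giving a product formula for the number of fixed points of each power. This proves the cyclic sieving conjecture of Hopkins for rowmotion on $P$-partitions of $\V\times[k]$, for every $k$ and every height, including the nonnegativity of the sieving polynomial. The same method proves the cyclic sieving conjecture of Hopkins and Rubey for Kreweras words. We also show that birational rowmotion on $\V\times[k]$ has infinite order for all $k\ge3$.
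\end{abstract}

\section{Introduction}

Promotion permutes the linear extensions of a finite poset, and piecewise-linear rowmotion~\cite{EP} permutes its bounded $P$-partitions. Bernstein, Striker, and Vorland~\cite{BSV1,BSV2} connected the two through a semistandard form of promotion, called $P$-strict promotion. Definitions are in Section~\ref{sec:background}.

For the posets $\V\times[k]$ the orders of these actions are known. Hopkins and Rubey~\cite{HR} treated promotion of linear extensions, and Plante and Roby~\cite{PR} treated rowmotion of order ideals. Adenbaum~\cite{Ade} showed that the order of $P$-strict promotion on $\V\times[\ell]$ with labels in $[q]$ divides $2q$, which gives the periodicity of piecewise-linear rowmotion on $\V\times[q-2]$.

Hopkins~\cite[Conjecture 5.10]{Hop} predicted more: an explicit rational function should be a polynomial with nonnegative coefficients, and its values at roots of unity should count the fixed points of every power of rowmotion. Hopkins and Rubey~\cite{HR} made the parallel conjecture for linear extensions. The first conjecture belongs to a general one about posets whose order polynomials have product formulas. That conjecture is known for rectangles~\cite{Rho} and trapezoids~\cite{JL}, and there is recent progress for staircases~\cite{HKP} and minuscule posets~\cite{Rush}. The posets $\V\times[k]$ are not among the solved cases surveyed in~\cite{HKP}, and we know of no representation that models them.

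We prove both conjectures for $\V\times[k]$ in full; the statements are Theorems~\ref{thm:main} and~\ref{thm:kreweras}. The proof builds on the webs of Hopkins and Rubey and on the arc diagrams and periodicity theorem of Adenbaum. The new step is to read a symmetric web from its center rather than from its boundary. This produces a periodic word subject to no ballot condition, and such words are easy to count.

Section~\ref{sec:background} states our theorems and the earlier results that we use. Section~\ref{sec:proof} contains the proofs. It ends by showing that the other natural strengthening of Adenbaum's theorem, its birational lift, is false.

\section{Background}\label{sec:background}

We write $\V=\{A,B,C\}$, with $A<B$ and $A<C$, and $\N=\{0,1,2,\dots\}$. Interchanging $B$ and $C$ is denoted by $\Flip$.

\subsection{Cyclic Sieving}

Let $g$ be a permutation of a finite set $X$ with $g^N=\mathrm{id}$, and let $\Phi\in\N[t]$. The resulting action of $\Z/N\Z$ \emph{exhibits cyclic sieving} with polynomial $\Phi$~\cite{RSW} if, for every $d\mid N$, the number of fixed points of $g^{N/d}$ is the value of $\Phi$ at a primitive $d$th root of unity. These numbers determine how many orbits there are of each size.

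Our polynomials are built from the multiset
\[
M_k=\{2,3,\dots,2k+1\}\sqcup\{4,6,\dots,2k+2\}.
\]
For $\ell,n\ge1$ and $q\ge3$ put
\[
\Phi_{\ell,q}(t)=\prod_{a\in M_{q-2}}\frac{1-t^{2\ell+a}}{1-t^a},
\qquad
\Psi_n(t)=\frac{\prod_{j=1}^{3n}(1-t^{2j})}{\prod_{a\in M_n}(1-t^a)}.
\]

\subsection{P-Strict Promotion}

\begin{definition}[\cite{BSV1,BSV2}]
Let $X(\ell,q)=\mathcal L_{\V\times[\ell]}(R^q)$ be the set of maps $f:\V\times[\ell]\to[q]$ that increase strictly in the first coordinate and weakly in the second. Fix $j\in[q-1]$. A label $f(p,i)\in\{j,j+1\}$ is \emph{free} unless the other of these two values equals $f(p',i)$ for some $p'$ comparable to $p$. If a fiber $\{p\}\times[\ell]$ has $a$ free labels $j$ and $b$ free labels $j+1$, the involution $\tau_j$ replaces them by $b$ labels $j$ and $a$ labels $j+1$. \emph{$P$-strict promotion} is $\Pro=\tau_{q-1}\cdots\tau_1$.
\end{definition}

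\begin{theorem}[{\cite[Theorem 4 and its proof]{Ade}}]\label{thm:period}
On $X(\ell,q)$ we have $\Pro^q=\Flip$.
\end{theorem}

Our main result describes the resulting action of $\Z/2q\Z$ completely.

\begin{theorem}\label{thm:main}
For all $\ell\ge1$ and $q\ge3$ we have $\Phi_{\ell,q}\in\N[t]$, and the action of $\Z/2q\Z$ on $X(\ell,q)$ by $\Pro$ exhibits cyclic sieving with polynomial $\Phi_{\ell,q}$.

Explicitly, let $d\ge3$ divide $2q$, and put
\[
e=\frac{d}{\gcd(d,2)},\qquad
\alpha=\Big\lfloor\frac{\ell+1}{e}\Big\rfloor,\qquad
\beta=\Big\lfloor\frac{2\ell+1}{d}\Big\rfloor .
\]
If $e\mid\ell$ or $d\le4$, then the number of fixed points of $\Pro^{2q/d}$ is
\begin{equation}\label{eq:count}
\binom{\alpha+q/e-1}{\alpha}\binom{\beta+2q/d-1}{\beta}.
\end{equation}
Otherwise there are none.
\end{theorem}

\subsection{Rowmotion}

Let $\PP^\ell(P)$ be the set of order-preserving maps $f:P\to\{0,\dots,\ell\}$. Adjoin a minimum and a maximum to $P$, with values $0$ and $\ell$. The toggle at $p$ replaces $f(p)$ by $\max_{p'\lessdot p}f(p')+\min_{p'\gtrdot p}f(p')-f(p)$. Rowmotion, written $\row$, toggles each element once, from top to bottom.

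\begin{prop}[{\cite[Corollary 2.26]{BSV2}, \cite{KN}}]\label{prop:bsv}
There is a bijection from $X(\ell,q)$ to $\PP^\ell(\V\times[q-2])$ that carries $\Pro$ to $\row$. These sets have $\Phi_{\ell,q}(1)$ elements.
\end{prop}

\subsection{Kreweras Words and Webs}

As in~\cite{Ade}, we identify $f\in X(\ell,q)$ with a word $w=w_1\cdots w_q$. The \emph{block} $w_j$ is the multiset with one letter $p$ for each $i$ such that $f(p,i)=j$. We call the letters $B$ and $C$ \emph{closers}, and we write the closers of a block before its $A$'s. A word with $\ell$ letters $A$ lies in $X(\ell,q)$ exactly when the $A$'s and $B$'s form a balanced string of brackets, with $A$ opening, and so do the $A$'s and $C$'s. Each $A$ thus has two \emph{partners}. It has a \emph{double arc} if they lie in the same block. Adenbaum's description of promotion can be phrased as follows.

\begin{prop}[{\cite[Proposition 17]{Ade}}]\label{prop:layers}
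The word $\Pro(w)$ is obtained as follows. For each $A$ in $w_1$, take its partner in the earlier block, or both partners in the case of a double arc. Move what was taken to a new block $q+1$, and move the $A$ to the block it was taken from. Finally delete the first block.
\end{prop}

A \emph{Kreweras word} of length $3n$ is a word in $X(n,3n)$ with one letter in each block. These words encode the linear extensions of $\V\times[n]$, and there are $\Psi_n(1)$ of them~\cite{Kre}. On them $\Pro$ is Sch\"utzenberger's promotion: it deletes the first letter, replaces its nearer partner by $A$, and appends that partner.

\begin{theorem}\label{thm:kreweras}
For all $n\ge1$ we have $\Psi_n\in\N[t]$, and the action of $\Z/6n\Z$ by promotion on Kreweras words of length $3n$ exhibits cyclic sieving with polynomial $\Psi_n$.
\end{theorem}

\begin{definition}[\cite{Kup,HR}]
A \emph{Kreweras web} is a finite, possibly empty, directed graph embedded in a disc, with the following properties. The vertices on the boundary circle are sources of degree one. Every other vertex is a source or sink of degree three. Every component reaches the circle. The number of sides of each face not touching the circle lies in $\{6,10,14,\dots\}$.
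\end{definition}

The \emph{bump diagram} of a Kreweras word $w$ has a semicircle in the upper half-plane from each closer to the $A$ matched with it. To \emph{resolve} the diagram, do two things.
\begin{itemize}
\item Split each crossing into a sink, which receives the two incoming edges, and a source, which emits the two outgoing edges. Add a \emph{new edge} from the source to the sink.
\item Lift each $A$ off the line to form a sink, and add a new edge to it from its old position.
\end{itemize}
Adding a point at infinity gives a graph $\W_w$ in a disc, with boundary vertices $1,\dots,3n$.

\begin{theorem}[{\cite[Theorem 1.3(a)]{HR}}]\label{thm:HR}
For a Kreweras word $w$, the web $\W_{\Pro(w)}$ is obtained from $\W_w$ by lowering each boundary label by $1$ modulo $3n$.
\end{theorem}

\section{Proof of Main Theorem}\label{sec:proof}

The difficult case is that of odd $d$. We map both the fixed points of $\Pro^{2q/d}$ and a simple family of periodic words to rotationally symmetric webs, and we show that the two maps have fibers of equal size. Finite and periodic words are treated side by side. For ordinary Kreweras words, the description of the fibers is due to Hopkins and Rubey~\cite{HR}.

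\subsection{Decorated Webs and Twisted Words}

Divide the boundary circle into $q$ equal open arcs, numbered counterclockwise. We also call these blocks.

\begin{definition}
A \emph{decorated web} is a Kreweras web with its boundary vertices in the blocks, together with finitely many \emph{chords}. These are curves with ends in the blocks, disjoint from each other and from the web. We require:
\begin{itemize}
\item[(D1)] no chord has both ends in one block;
\item[(D2)] no two boundary vertices in one block have a common neighbor.
\end{itemize}
Decorated webs are taken up to isotopies that preserve the blocks. The \emph{size} is the number of chords plus one third of the number of boundary vertices. The rotation $\rot$ carries block $i$ to block $i-1$ modulo $q$. Faces and components always refer to the web without its chords.
\end{definition}

\begin{definition}
Let $d\ge3$ be an odd divisor of $q$, and put $K=q/d$. A \emph{twisted word} is a sequence $u=(u_i)_{i\in\Z}$ of finite multisets of letters with $u_{i+K}=\Flip(u_i)$. Suppose that $u_1\cdots u_K$ has $\alpha$ letters $A$ and $\beta$ closers. We write $u\in Y(\ell,q,d)$ if $d(\alpha+\beta)=3\ell$ and
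\[
\beta=2\alpha,\qquad\text{or}\qquad d=3\ \text{ and }\ \beta=2\alpha\pm1 .
\]
\end{definition}

These equations are solvable only if $d\mid\ell$ or $d=3$, and then $\alpha$ and $\beta$ are the numbers in Theorem~\ref{thm:main}. The $A$'s of $u_1\cdots u_K$ form an arbitrary multiset on $K$ symbols, and the closers form one on $2K$ symbols. So in these cases $|Y(\ell,q,d)|$ is the number~\eqref{eq:count}.

We speak of the \emph{finite setting} when dealing with $X(\ell,q)$ and arbitrary decorated webs. We speak of the \emph{twisted setting} when dealing with $Y(\ell,q,d)$ and decorated webs invariant under $\rot^K$. In each setting a decorated web $W$ has an \emph{unrolling} $\tW$ in the closed upper half-plane $\HH$.

In the finite setting, delete the point between blocks $q$ and $1$ and identify the rest of the disc with $\HH$.

In the twisted setting, the web, chords and circle form a connected plane map, and an isomorphism of such maps is determined by its effect on the blocks. So $W$ has a drawing invariant under rotation by $2\pi/d$, unique up to equivariant homeomorphism. Pull this drawing back by $z\mapsto\exp(2\pi\mathrm{i}z/q)$. The result is invariant under $T:z\mapsto z+K$. As $d\ge3$, the center lies on no chord and in the interior of no edge. Either it lies in a face, or it is a vertex and $d=3$. In the latter case the edges at the center lift to \emph{infinite edges}, which all point up or all point down.

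A \emph{base face} of $\tW$ is one that is unbounded upward. Without infinite edges there is just one, $F_0$. With infinite edges there is one between each consecutive pair. We number these $F_j$, $j\in\Z$, so that an infinite edge with $F_j$ on its right has $F_{j+1}$ on its left. They are distinct, since otherwise the complement of the web would contain a loop around the center, whose component reaches the circle. All other faces are bounded. A face is \emph{closed} if it does not touch the real line.

We now define the \emph{diagram} of a word $u$ in either setting. Place its letters along the line, with the closers first in each block. Draw the bracket matching of $A$'s with $B$'s by semicircles of color $B$, and that of $A$'s with $C$'s by semicircles of color $C$. From a letter left unmatched in one color, draw a vertical ray of that color. Order the closers of each block so that their arcs are nested, putting a closer with a ray last. The two ends of a double arc are then adjacent. Merge them, and merge the two arcs into an uncolored chord. A chord belongs to both matchings, so it crosses nothing. The remaining arcs and the rays are the \emph{strands}. They are directed away from closers and toward $A$'s, so the region beneath an arc is on its left.

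In a twisted word, $2K$ consecutive blocks contain $2\alpha$ letters $A$, $\beta$ letters $B$, and $\beta$ letters $C$. If $\beta=2\alpha$ there are no rays. Otherwise each matching leaves one letter unmatched in every $2K$ blocks, so the rays are $K$ blocks apart and alternate in color. The ends of an arc are at most $2K<q$ blocks apart, since the arc does not cross its translate by $2K$. We draw the diagram so that $T$ preserves it and reverses its colors.

Resolve the diagram, leaving the chords alone, and reverse the unrolling. If there are rays, put a vertex at the center. Call the result $\W(u)$. For example, take $q=6$, $d=3$ and $u=\cdots ABAC\,ABAC\cdots$, with one letter per block and $u_1u_2=AB$. Every $A$ has one short arc and one ray. So $\W(u)$ consists of three forks joined to a central vertex, and it equals $\W(ABACCB)$.

\begin{lemma}\label{lem:isweb}
In either setting, $\W(u)$ is a decorated web of size $\ell$.
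\end{lemma}

\begin{proof}
The size is correct, and every component reaches the circle because every strand has an end on the line. Two boundary vertices adjacent to a vertex at the center lie in different blocks. Any other two with a common neighbor are an $A$ and one of its partners, or two closers whose strands meet. By construction they lie in different blocks of $u$, within the span of one arc. The same holds for the ends of a chord. Arcs span fewer than $q$ blocks, so (D1) and (D2) hold.

It remains to count sides. The strands are geodesics of the hyperbolic plane. Hence each region $G$ that they cut out is convex and has at most one side on each strand. Call a side \emph{incoming} if $G$ lies on its left. Two strands carrying incoming sides of $G$ must meet. Otherwise each would lie on the left of the other, which is impossible for two arcs, for an arc and a ray, and for two rays with the same direction. So there are at most two incoming sides, of different colors. If there are two, their strands meet at a corner of $G$, because a strand separating $G$ from the meeting point would cross strands of both colors.

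Call a corner a \emph{switch} if exactly one of its two sides is incoming. When there are rays, we count $\infty$ as a corner of $F_j$. Resolving adds a side to a closed face at exactly those corners that are not switches.

Suppose that $G$ gives a closed face that is bounded or lies between two rays, and that $G$ has $\lambda$ sides. The sides alternate in color, so $\lambda$ is even. Two strands meet at most once and two rays do not meet, so $\lambda\ge4$. There is an incoming side, namely a ray or an arc above $G$. Thus there are exactly two switches, and the face of the web has $2\lambda-2\in\{6,10,\dots\}$ sides.

Finally, suppose that $u$ is twisted, there are no rays, and $F_0$ is closed. Then $F_0$ has no incoming sides. Since $T$ reverses colors, it advances the sides by an odd number $\lambda_0$ of steps. The central face therefore has $2d\lambda_0\in\{6,10,\dots\}$ sides.
\end{proof}

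\subsection{Heights}

Fix a decorated web $W$ of size $\ell$, in either setting. To undo the resolution we must locate the new edges. We use a height function in the style of Thurston~\cite{Thu}. Studying webs through distance and curvature in the dual graph goes back to~\cite{Kup,KK,FKK}.

Let $\Gamma$ be the dual graph of $\tW$. Its vertices are the faces, and each edge of $\tW$ gives an edge from the face on its right to the face on its left. Each trivalent vertex of $\tW$ gives a directed triangle of $\Gamma$. Define
\[
h(G)=\min\{\,j+m:\text{ there is a directed walk of length $m$ from a base face $F_j$ to $G$}\,\}.
\]
An edge of $\Gamma$, or the corresponding edge of $\tW$, is \emph{light} if $h$ increases by $1$ along it. Otherwise it is \emph{heavy}. A \emph{light path} is a directed path of light edges in $\Gamma$.

\begin{lemma}\label{lem:height}
The function $h$ is well defined, and $h(F_j)=j$. Every face is reached from a base face by a light path, and every triangle has exactly one heavy edge. In the twisted setting $T$ preserves the heavy edges. If $W=\W(u)$, the heavy edges are the new edges of the resolution.
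\end{lemma}

\begin{proof}
Every edge of $\Gamma$ lies on a triangle, except possibly the edges $F_j\to F_{j+1}$. So each face is joined to some base face by directed walks in both directions. When there are infinite edges, a walk from $F_j$ to $F_{j'}$ projects to a closed walk that winds $|j'-j|$ times around the cylinder $\HH/T$. It splits into simple cycles, each winding at most once, so its length is at least $|j'-j|$. Thus in all cases the minimum exists and $h(F_j)=j$. A minimizing walk is a light path. Also $h\circ T-h$ is constant.

A closed curve crosses $\tW$ a signed number of times divisible by $3$, since the vertices it encloses are trivalent sources and sinks. Hence the change of $h$ along an edge is congruent to $1$ modulo $3$. It is at most $1$, so the changes around a triangle are $1,1,-2$.

If $W=\W(u)$, let $h'(G)$ be the signed number of strands crossed on the way from $F_0$ to $G$, with a crossing from right to left counted positively. Then $h'(F_j)=j$, and $h'$ changes by $-2$ across new edges and by $1$ across the others. So $h'\le h$. Every face can be reached by descending vertically from a base face, and this crosses arcs only from right to left. So $h\le h'$.
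\end{proof}

\begin{lemma}\label{lem:sector}
Suppose that two distinct light edges enter a vertex $y$ of $\Gamma$. Then one of the two sectors between them at $y$ is filled by triangles and contains no light edge leaving $y$.
\end{lemma}

\begin{proof}
Extend both edges backward to light paths from base faces. Using the light edges $F_j\to F_{j+1}$, we may start them at the same face. Cutting at their last common vertex $x$ before $y$ gives two light paths that bound a disc $R$. We claim that every vertex of such a disc lies on a light path from $x$ to $y$. Then $h\le h(y)$ on $R$, and the sector inside $R$ is as required.

The disc $R$ is tiled by triangles, and we induct on their number. Its interior vertices are bounded closed faces, so they have degree at least $6$. Let $\theta(v)\ge1$ be the number of triangles of $R$ at a boundary vertex $v$. Euler's formula gives
\[
\sum_{v\in\partial R}(3-\theta(v))=6+\sum_{v\text{ interior}}(\deg v-6)\ge6 .
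\]
The vertices $x$ and $y$ contribute at most $4$, so some other boundary vertex $v$ has $\theta(v)\le2$. The edges at $v$ alternate between entering and leaving, so $\theta(v)$ is odd and equals $1$.

Thus one of the paths contains two edges $a\to v\to b$ of a triangle in $R$. The third edge $b\to a$ is heavy, so it is not on $\partial R$. The triangle on its other side gives a light path $a\to v'\to b$ in $R$. Reroute through $v'$. The two paths now visit their common vertices in the same order, that of increasing height. So $R$ consists of the two triangles and some smaller discs of the same kind, and the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:faces}
Let $y$ be a closed face with $2r$ sides that is bounded or lies between two infinite edges. Then $y$ has exactly $r+1$ light sides. In particular, this number is even and at least $4$.
\end{lemma}

\begin{proof}
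Order the edges of $\Gamma$ at $y$ cyclically. They alternate between entering and leaving, and no two heavy edges are adjacent. Call two successive light edges a switch if one enters and the other leaves. Successive light edges are separated by a heavy edge exactly when they do not form a switch. So if there are $\lambda$ light edges and $s$ switches, then
\begin{equation}\label{eq:switch}
2r=2\lambda-s .
\end{equation}
If $s\ge4$, there are two entering light edges with a leaving light edge in both sectors, contrary to Lemma~\ref{lem:sector}. Some light edge enters $y$, by Lemma~\ref{lem:height}. To get $s=2$ it remains to find a light edge leaving $y$. For $y=F_j$ we have $F_j\to F_{j+1}$.

Suppose that no light edge leaves a bounded closed face $y_0$. We construct bounded closed faces $y_1,y_2,\dots$ such that exactly one light edge leaves $y_{i+1}$, and it goes to $y_i$. At most one light edge leaves $y_i$, so by~\eqref{eq:switch} at least three successive light edges enter it. The middle one is flanked by two heavy edges. Let $y_{i+1}$ be its tail. The two triangles on the edge $y_{i+1}\to y_i$ supply two light edges entering $y_{i+1}$, one on each side of that edge. They are distinct, because no closed face has two sides. By Lemma~\ref{lem:sector}, the other sector between them is filled by triangles and has no leaving light edge. So $y_{i+1}$ is as required.

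The longest light path starting at $y_i$ has length exactly $i$. This is impossible, since there are finitely many faces in the finite setting, and finitely many up to $T$ in the twisted setting.
\end{proof}

\subsection{Recovering Words from Webs}

Contract the heavy edges of $\tW$. A heavy edge between trivalent vertices becomes a \emph{crossing}, with two adjacent incoming edges and two adjacent outgoing edges. A heavy edge at the line becomes a point of the line with two incoming edges, which we label $A$.

A \emph{coloring} of $W$ assigns colors $B$ and $C$ to the light edges of $\tW$ so that colors alternate around each crossing and differ at each $A$. In the twisted setting we also require that $T$ reverse the colors.

\begin{lemma}\label{lem:colorings}
There are $2^c$ colorings of $W$. In the finite setting $c$ is the number of components of $W$, and any two colorings differ by reversing the colors on a set of components. In the twisted setting $c$ is the number of $\rot^K$-orbits of components.
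\end{lemma}

\begin{proof}
Form the plane graph whose vertices are the light edges, joining two when they are consecutive at a crossing or meet at an $A$. The region inside any cycle of this graph is tiled by quadrilaterals around crossings and by polygons inside bounded closed faces. These polygons are even by Lemma~\ref{lem:faces}. So the graph is bipartite, and each component of $\tW$ can be colored in two ways. This settles the finite setting.

In the twisted setting, the $T$-orbits of components of $\tW$ correspond to the $\rot^K$-orbits of components of $W$. We show that each orbit has two colorings reversed by $T$. This is clear for a free orbit. If the base faces touch the line, some path from the center to the circle avoids the web away from the center, and every orbit is free.

Otherwise the base faces are closed, and their boundaries lie in one $T$-invariant component $Z$. As $Z$ reaches the line, no other component winds around the center, and all other orbits are free. It remains to see that $T$ reverses the colors on $Z$.

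If there are infinite edges, then $F_j$ has an even number of light sides, which alternate in color. So its two infinite edges have different colors, and $T$ carries one to the other. If there are none, let the central face have $2r$ sides. No light edge of $\Gamma$ enters $F_0$, since $h\ge0$. By the count in~\eqref{eq:switch} the central face has $r$ light sides. So $T$ advances the light sides of $F_0$ by $r/d$ steps, which is an odd number.
\end{proof}

A coloring determines a word. Label each unlabeled boundary vertex of $\tW$ by the color of its edge. Label the left end of each chord $A$ and the right end $BC$. Then collect the letters in each block.

\begin{prop}\label{prop:fiber}
In either setting, this is a bijection from the colorings of $W$ to the words $u$ with $\W(u)=W$.
\end{prop}

\begin{proof}
If $\W(u)=W$, then by Lemma~\ref{lem:height} the contracted picture is the diagram of $u$. This gives a coloring whose word is $u$. It therefore suffices to show that every colored contracted picture is the diagram of its word, and that this word lies in $X(\ell,q)$ or $Y(\ell,q,d)$. The edges of each color form disjoint directed curves, which we again call strands.

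\emph{Two strands meet at most once.} Here strands containing infinite edges count as meeting at $\infty$. If the claim fails, there is a bigon with one side of each color. Choose one containing the fewest faces. A piece of strand inside it would either be a closed curve, crossed twice by another strand, or have both ends on the side of the other color. Either way there would be a smaller bigon. So the bigon is a closed face with two light sides, contrary to Lemma~\ref{lem:faces}.

\emph{Every strand joins two points of the line, or the line and $\infty$.} A closed strand would be crossed twice by another. No strand contains two infinite edges, as these all point the same way. A strand $\gamma$ with infinitely many edges is invariant under some $T^m$ with $m>0$. So is $T\gamma$, which has the other color. If they met, they would meet infinitely often. Hence $T\gamma$ lies strictly above or strictly below $\gamma$. Then so does $T^m\gamma=\gamma$, which is absurd.

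\emph{A strand joining two points of the line has its $A$ at the left end.} A light path from a base face to a face beneath the strand must cross it inward. So the region beneath the strand is on its left.

The strands of one color, together with the chords, are disjoint, and the strands reaching $\infty$ all have the same direction. So they form the bracket matching of that color for the sequence of boundary labels. In the twisted setting there is at most one infinite edge up to $T$, and there is one only if $d=3$. This gives the required relation between $\alpha$ and $\beta$.

\emph{The letters of each block are in the order prescribed for diagrams.} Consider adjacent points $x<y$ of one block. If $x$ is an $A$ and $y$ is not, they are matched. They are then joined by a chord, or by a strand that no other strand crosses. This violates (D1) or (D2), so the closers come first. Next suppose that $x$ and $y$ are closers whose strands meet. The two strands and the segment $xy$ bound a triangle. A strand entering this triangle could not leave it, since it meets one side at most once and shares its color with the other. So $x$ and $y$ have a common neighbor in $\tW$, which violates (D2). Thus the curves from adjacent closers of a block are disjoint. This means that they are strictly nested, with a ray last. In particular, the only double arcs are the chords.

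The word therefore lies in the required set, and its diagram has the same endpoints as our picture. In both, the endpoints determine which strands meet. They also determine the order of the meetings along a strand, since the strands meeting it are pairwise disjoint. So the two pictures are isomorphic as plane maps by an isomorphism fixing the boundary letters. In the twisted setting this isomorphism commutes with $T$.
\end{proof}

\subsection{Counting Fixed Points}

\begin{lemma}\label{lem:equivariant}
For $w\in X(\ell,q)$ we have $\W(\Pro(w))=\rot\W(w)$. Reversing the colors of $w$ on a component reverses the colors of $\Pro(w)$ on the rotated component.
\end{lemma}

\begin{proof}
We use standardization, as in~\cite[Section 3.3]{Ade}. Erase the chords from the diagram of $w$. What remains is the bump diagram of a possibly empty Kreweras word $s$. Let $A_1,\dots,A_m$ be its letters in block $1$. By Theorem~\ref{thm:HR}, the web underlying $\rot\W(w)$ is that of $\Pro^m(s)$. By Lemma~\ref{lem:height}, the bump diagram of $\Pro^m(s)$ gives a coloring of $\rot\W(w)$. Its word $w'$ satisfies $\W(w')=\rot\W(w)$ by Proposition~\ref{prop:fiber}.

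Let $\varepsilon_i$ be the nearer partner of $A_i$. Both matchings are noncrossing, so the positions of $\varepsilon_1,\dots,\varepsilon_m$ decrease. Replacing $\varepsilon_i$ by $A$ therefore does not change the nearer partner of any of $A_{i+1},\dots,A_m$. Hence $\Pro^m$ deletes $A_1,\dots,A_m$, replaces each $\varepsilon_i$ by $A$, and appends $\varepsilon_1\cdots\varepsilon_m$. Rotation turns a chord between blocks $1$ and $j$ into one between blocks $j-1$ and $q$, and it moves every other chord down one block. Comparing with Proposition~\ref{prop:layers} gives $w'=\Pro(w)$.

Recoloring does not move the $\varepsilon_i$. The appended copy of $\varepsilon_i$ sits at the boundary vertex that belonged to $A_i$, which is in the same component as $\varepsilon_i$. This proves the second statement.
\end{proof}

\begin{prop}\label{prop:odd}
Let $d\ge3$ be an odd divisor of $q$, and let $W$ be a decorated web of size $\ell$. The number of $w\in X(\ell,q)$ fixed by $\Pro^{2q/d}$ with $\W(w)=W$ equals the number of $u\in Y(\ell,q,d)$ with $\W(u)=W$. Hence the explicit count in Theorem~\ref{thm:main} holds for odd $d$.
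\end{prop}

\begin{proof}
Put $K=q/d$ and $g=\Pro^{2K}$. Then $g^d=\mathrm{id}$ by Theorem~\ref{thm:period}. Since $d$ is odd, $\rot^{2K}$ and $\rot^K$ generate the same group. If $W$ is not invariant under this group, both numbers are zero.

Otherwise let the components of $W$ form $c$ orbits. By Lemma~\ref{lem:colorings} and Proposition~\ref{prop:fiber}, the second number is $2^c$. By the same results, the fiber of $W$ in $X(\ell,q)$ is an affine space over $\mathbb F_2$ whose translations are the sets of components. By Lemma~\ref{lem:equivariant}, $g$ acts on it affinely, with linear part given by rotating components. As $d$ is odd, $w+gw+\dots+g^{d-1}w$ is an affine combination, and it is a fixed point. The other fixed points are its translates by invariant sets of components. So there are $2^c$ of them.
\end{proof}

For even $d$ the problem reduces to two-row rectangular tableaux, where cyclic sieving is due to Rhoades~\cite{Rho}. We give the direct count.

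\begin{prop}\label{prop:even}
The explicit count in Theorem~\ref{thm:main} holds for even $d\ge4$. The number of fixed points of $\Pro^q$ is
\begin{equation}\label{eq:flip}
\prod_{j=1}^{q-2}\frac{\ell+j}{j}\ \prod_{j=2}^{q-1}\frac{\ell+j}{j}.
\end{equation}
\end{prop}

\begin{proof}
The labelings fixed by $\Pro^q=\Flip$ correspond to semistandard tableaux of shape $(\ell,\ell)$ with entries in $[q]$. The hook-content formula gives~\eqref{eq:flip}. All their arcs are double, so $\W$ identifies them with the decorated webs consisting of $\ell$ chords.

Let $d=2e\ge4$ and $K=q/e$. A fixed point of $\Pro^K$ is fixed by $\Flip$, so we must count systems of $\ell$ chords invariant under $\rot^K$. In a symmetric drawing at most one chord passes through the center, and only if $e=2$. The others form orbits of size $e$. So we need $e\mid\ell$ or $e=2$.

Unroll by the exponential map, so that a chord through the center gives rays. In each period there are $\beta$ left ends, and $\alpha$ points that are right ends or feet of rays. A left end is never immediately followed by the foot of a ray. If it is immediately followed by a right end, the two are joined. So by (D1) the left ends come last in each block, and the system is determined by two multisets on $K$ blocks, of sizes $\alpha$ and $\beta$. Conversely, any two such multisets give a periodic bracket matching. Its arcs span at most $K<q$ blocks, so it satisfies (D1). This gives~\eqref{eq:count}.
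\end{proof}

\subsection{Nonnegativity and Completing the Proof}

We use a known criterion from the theory of weighted complete intersections. See Gatzweiler, Levic\'an-Santib\'a\~nez, and Yoshida~\cite{GLY}, who build on work of Iano-Fletcher and of Pizzato, Sano, and Tasin. We include its short proof.

\begin{lemma}\label{lem:hsop}
Let $a_1,\dots,a_r,b_1,\dots,b_r$ be positive integers. Suppose that every additive submonoid of $\N$ contains at least as many of the $b_i$ as of the $a_i$, counted with multiplicity. Then $\prod_i(1-t^{b_i})/(1-t^{a_i})\in\N[t]$.
\end{lemma}

\begin{proof}
Grade $\mathbb C[x_1,\dots,x_r]$ by $\deg x_i=a_i$, and let $f_j$ be a generic form of degree $b_j$. For nonempty $I\subseteq[r]$, let $O_I$ be the set of points whose nonzero coordinates are those in $I$. At least $|I|$ of the $b_j$ are degrees of monomials in the $x_i$ with $i\in I$. So vanishing at a given point of $O_I$ imposes at least $|I|=\dim O_I$ independent conditions on the coefficients. Hence generic forms have finitely many common zeros in $O_I$. These zeros are stable under weighted scaling, so there are none. Thus the $f_j$ vanish together only at the origin and form a regular sequence. The product is the Hilbert series of the finite-dimensional quotient ring.
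\end{proof}

For a submonoid $S\subseteq\N$ and integers $a,b\ge2$, put $\nu(x)=|S\cap[1,x]|$ and
\begin{align*}
\Delta_S(a,b)&=|S\cap[b+1,a+b-1]|-|S\cap[2,a]|\\
&=\nu(a+b-1)-\nu(a)-\nu(b)+\nu(1).
\end{align*}

\begin{lemma}\label{lem:monoid}
We have $\Delta_S(a,b)\ge-1$. If equality holds, then $S$ agrees with $g\N$ on $[0,a+b-1]$ for some common divisor $g\ge2$ of $a$ and $b$.
\end{lemma}

\begin{proof}
Adding the largest element of $S\cap[0,y]$ maps $S\cap[1,x]$ into $S\cap[y+1,x+y]$. So $\nu(x+y)\ge\nu(x)+\nu(y)$, and
\[
\nu(a+b-1)\ge\nu(a-1)+\nu(b)\ge\nu(a)+\nu(b)-1 .
\]
Suppose that $\Delta_S(a,b)=-1$. Then $1\notin S$ and $a\in S$, and by symmetry $b\in S$. Moreover, adding $b$ maps $S\cap[0,a-1]$ onto $S\cap[b,a+b-1]$. So $S_0=S\cap[0,a+b-1]$ is stable under the map that adds $a$ to $x<b$ and subtracts $b$ from $x\ge b$. This map is addition of $a$ modulo $a+b$. Hence $S_0$ is a union of residue classes modulo $\gcd(a,b)$. Adding least representatives shows that these classes form a subgroup, and it is proper because $1\notin S$.
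\end{proof}

\begin{prop}\label{prop:positive}
Both $\Phi_{\ell,q}$ and $\Psi_n$ lie in $\N[t]$.
\end{prop}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:hsop}. Given a submonoid $S$, put $S'=\{x\in\N:2x\in S\}$. This is a submonoid containing $S$.

For $\Phi_{\ell,q}$, put $a=q-1$ and $b=\ell+1$. We must show that
\[
\Delta_{S'}(a,b)+\Delta_S(2a-1,2b-1)\ge0 .
\]
This is symmetric, so assume $a\le b$. By Lemma~\ref{lem:monoid} it suffices to show that if one term is $-1$, then the other is positive.

Suppose that the second term is $-1$. Then $S$ agrees with $g\N$ on $[0,2a+2b-3]$, where $g\ge3$ is odd and $a\equiv b\equiv(g+1)/2\pmod g$. Since $g$ divides $a+b-1$, the monoid $S'$ agrees with $g\N$ on $[0,a+b-1]$. The first term is then $\lfloor(a+b-1)/g\rfloor-\lfloor a/g\rfloor-\lfloor b/g\rfloor=1$.

Suppose that the first term is $-1$. Then $b\in S'$, while $a-1$ and $2a-1$ are not in $S'$. So $2b\in S$, while $2a-2$ and $2a-1$ are not in $S$. Adding $2b$ therefore maps $\{0\}\cup(S\cap[2,2a-1])$ into $S\cap[2b,2a+2b-3]$, and the second term is positive.

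For $\Psi_n$, if $1\in S'$ then $S$ contains every exponent of the numerator. So assume $1\notin S'$, that is, $2\notin S$. It suffices to inject $S\cap[2,2n+1]$ into $J=S'\cap[n+2,3n]$. Let $c=n$ if $n\in S'$, and otherwise let $c=\max(S'\cap[0,n+1])$. If $c=n+1$, then $2n\notin S$. So $x\mapsto c+x$ lands in $J$ unless $x=2n+1\in S$ and $c\ge n$. In that case we need one element of $J$ outside $c+S$. If only one of $n,n+1$ lies in $S'$, take $2n+1$. If both do, then $c=n\ge2$. Take $n+2$ if it lies in $S'$, and take $2n+2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Nonnegativity is Proposition~\ref{prop:positive}, and the explicit count is given by Propositions~\ref{prop:odd} and~\ref{prop:even}. It remains to evaluate $\Phi_{\ell,q}$ at a primitive $d$th root of unity $\zeta$, for $d\mid2q$. The case $d=1$ is Proposition~\ref{prop:bsv}. For $d=2$ the factors with odd $a$ tend to $1$, and the others give~\eqref{eq:flip}.

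Let $d\ge3$, and put $M=M_{q-2}$ and $E=\{-2,-1,0,0,1,2\}$. The multiset
\[
M\sqcup E=\{-2,-1,\dots,2q-3\}\sqcup\{0,2,\dots,2q-2\}
\]
is invariant modulo $d$ under adding $2\ell$. So the order of vanishing of $\Phi_{\ell,q}$ at $\zeta$ is
\[
2-|\{a\in E:d\mid 2\ell+a\}| .
\]
If $d\ge5$ and $e\nmid\ell$, this is positive, and $\Phi_{\ell,q}(\zeta)=0$.

If $d\le4$ or $e\mid\ell$, then $E$ is itself invariant modulo $d$ under adding $2\ell$, and hence so is $M$. The factors that do not vanish at $\zeta$ cancel. So $\Phi_{\ell,q}(\zeta)$ is the product of the multiples of $d$ in $2\ell+M$, divided by the product of those in $M$. The latter are
\[
dj\quad(1\le j<2q/d)\qquad\text{and}\qquad 2ej\quad(1\le j<q/e).
\]
The former are equally many, and we claim that they are $d(\beta+j)$ and $2e(\alpha+j)$ over the same ranges. Indeed, the multiples of $d$ in the two parts of $2\ell+M$ begin at $d(\beta+1)$ and $2e(\alpha+1)$. The second part contains $q/e-1$ of them, unless $d=3$ and $\ell\equiv1\pmod3$. In that case it has one more, namely $2\ell+2q-2$, which continues the progression in the first part. The quotient is therefore~\eqref{eq:count}.
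\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kreweras}]
Nonnegativity is Proposition~\ref{prop:positive}. Let $\zeta$ be a primitive $d$th root of unity, with $d\mid6n$. The case $d=1$ is Kreweras's formula.

If $d=2e$, there are no fixed points, since $\Flip$ fixes no Kreweras word. The numerator of $\Psi_n$ vanishes at $\zeta$ to order $3n/e$. The denominator vanishes to order $2n$ if $e=1$, and to order $\lfloor n/e\rfloor+\lfloor(n+1)/e\rfloor<(2n+1)/e$ if $e\ge2$. So $\Psi_n(\zeta)=0$.

Let $d\ge3$ be odd, and put $K=3n/d$. Write $n+1=\alpha d+\rho$ and $2n+1=\beta d+\sigma$ with $0\le\rho,\sigma<d$. Apply Proposition~\ref{prop:odd}, with $\ell=n$ and $q=3n$, to the decorated webs with no chords and one boundary vertex in each block. The fixed Kreweras words are then equinumerous with the words in $Y(n,3n,d)$ having one letter in each block. There are $2^\beta\binom K\alpha$ of these if $d\mid n$ or $d=3$, and none otherwise.

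On the other side,
\[
\Psi_n(t)=\frac{(1-t)(1-t^2)\prod_{j=1}^{3n}(1-t^{2j})}{\prod_{j=1}^{n+1}(1-t^{2j})\prod_{j=1}^{2n+1}(1-t^j)} .
\]
Modulo $d$ we have $\rho+\sigma\equiv2$ and $2\rho-\sigma\equiv1$. Hence $\rho+\sigma=2$ exactly when $d\mid n$ or $d=3$. Otherwise $\alpha+\beta=K-1$, and $\Psi_n(\zeta)=0$. When $\rho+\sigma=2$, we have $\alpha+\beta=K$, and either $\rho=\sigma=1$ or $d=3$. In both cases the nonvanishing factors cancel, and
\[
\Psi_n(\zeta)=\frac{(2d)^KK!}{(2d)^\alpha\alpha!\,d^\beta\beta!}=2^\beta\binom K\alpha .\qedhere
\]
\end{proof}

\subsection{Piecewise-Linear and Birational Rowmotion}

Theorem~\ref{thm:main} and Proposition~\ref{prop:bsv} give the conjecture of Hopkins.

\begin{cor}
For all $k,\ell\ge1$, the action of $\Z/2(k+2)\Z$ on $\PP^\ell(\V\times[k])$ by rowmotion exhibits cyclic sieving with polynomial $\Phi_{\ell,k+2}\in\N[t]$.
\end{cor}

\emph{Birational rowmotion}~\cite{EP} acts on labelings by positive reals, with value $1$ at the adjoined minimum and maximum. From top to bottom, it replaces $f(p)$ by
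\[
\frac{\sum_{p'\lessdot p}f(p')}{f(p)\sum_{p'\gtrdot p}1/f(p')} .
\]
Its tropicalization is piecewise-linear rowmotion, and it has finite order for rectangles and trapezoids~\cite{GR,JL}. For $\V\times[k]$ the periodicity does not lift in this way.

\begin{prop}
For every $k\ge3$, birational rowmotion on $\V\times[k]$ has infinite order.
\end{prop}

\begin{proof}
Restrict to labelings fixed by $\Flip$. Write $a_i=f(A,i)$ and $b_i=f(B,i)$, and use primes for the values after rowmotion. Put $y_i=b_i/a_{i+1}$ for $1\le i<k$, and $y_0=y_k=0$. For $1\le i<k$ the toggles give
\[
b_ib_i'=a_ib_{i+1}'(1+y_{i-1}),\qquad a_{i+1}a_{i+1}'=\frac{a_ib_{i+1}'}{2+y_{i+1}'} .
\]
Hence $y_iy_i'=(1+y_{i-1})(2+y_{i+1}')$. Suppose that the $N$th iterate of $y\mapsto y'$ is the identity. This is then an identity of rational functions over $\mathbb Q$.

For $v\in\mathbb R^{k-1}$, extend the $2$-adic valuation to $\mathbb Q(y_1,\dots,y_{k-1})$ by giving $y_i$ the value $v_i$, and giving a polynomial the least value of its terms. Define an affine map $L:v\mapsto v'$ by $v_i'=v_{i+1}'-v_i$, with the convention $v_k'=1$. As long as the iterates of $v$ under $L$ stay in the open cube $(0,1)^{k-1}$, the recurrence shows that they are the valuations of the iterates of $y$.

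The map $L$ fixes the point $v_i=2^{i-k}$ of this cube. So $L^N$ is the identity near that point, and hence everywhere. But the linear part of $L$ is $v_i\mapsto-\sum_{j\ge i}v_j$. For $k\ge3$ this is the negative of a nontrivial unipotent map, so it has infinite order.
\end{proof}

\end{document}
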